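\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ccb}{C_{\mathrm{cb}}}
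\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Sharp functional calculus on acute sectors and hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Hilbert space operator with numerical range in a sector of
half-angle $\alpha\leq\pi/4$. We prove that the best constant in the
inequality $\norm{f(A)}\leq C\sup\abs f$, the supremum being taken over
the sector, is $2^{1-2\alpha/\pi}$. The constant is the same for
matrix-valued functions. Its value was previously known only for
$\alpha=\pi/4$. The same formula holds for the intersection of two
spectral disks meeting at the angle $2\alpha$, and for the convex region
bounded by a branch of a hyperbola of eccentricity $1/\cos\alpha$. We
deduce it from a sharp converse, up to similarity, of Kato's theorem on
fractional powers. The main step is a trace inequality for the logarithm
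of a sectorial matrix, proved by means of a matrix difference equation.
For $\pi/4<\alpha<\pi/2$ the formula fails, and we find the first-order
term of the constant at the half-plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be an operator on a complex Hilbert space, with numerical range
\[
 W(A)=\{\inner{Ax}{x}:\norm x=1\}.
\]
For a convex domain $\Omega\neq\C$, the \emph{Crouzeix constant} is
\[
 C(\Omega)=\sup\bigl\{\norm{f(A)}:W(A)\subset\Omega,\
 f\in H^\infty(\Omega),\ \norm f_\infty\leq1\bigr\},
\]
where $A$ runs over square matrices of all sizes. Allowing matrix-valued
$f$ gives the complete constant $\Ccb(\Omega)$. Von Neumann's inequality
says that both constants equal $1$ for a half-plane.
Crouzeix~\cite{Cr04} conjectured that $C(\Omega)\leq2$ for every
$\Omega$, and Crouzeix and Palencia~\cite{CP} obtained the bound
$1+\sqrt2$. The conjecture was settled in 2026 by Jin~\cite{Jin} and by
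Lorist and Schwenninger~\cite{LS}, and its complete form by
OpenAI~\cite{OAI1,OAI2}.

These theorems do not give the sharp calculus of a prescribed domain. On
an ellipse, Lahwate~\cite{Lahwate} computed the exact supremum of
$\norm{f(A)+tI}$ when the normalization is imposed on the Faber symbol of
$f$, extending the results of Drury~\cite{Drury} for the disk. Here we
normalize $f$ itself, and we treat the sectors
\[
 S_\alpha=\{z\neq0:\abs{\arg z}<\alpha\},
 \qquad 0<\alpha\leq\pi/2,
\]
together with the hyperbolic regions asymptotic to them. The number
$C(S_\alpha)$ is the best bound for the functional calculus of the
operators defined by sectorial forms of angle $\alpha$. By a theorem of
Beckermann and Crouzeix~\cite{BC06}, it is also the best constant in von
Neumann's inequality for a lens of angle $2\alpha$.

The study of $C(S_\alpha)$ goes back to Crouzeix and Delyon~\cite{CD}.
Successive upper bounds appear in~\cite{BCD,BC07,Cr25}, and a
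$2\times2$ Jordan block gives the lower bound $\pi\sin\alpha/(2\alpha)$;
see~\cite{BC06,Cr16}. Sharp results for restricted classes of operators
or functions are in~\cite{Cr04,Zeng}. The closest earlier result is due
to Putinar and Tsikalas~\cite[Theorem~C]{PT}, who proved
\begin{equation}\label{eq:pt}
 2^{1-2\alpha/\pi}\leq C(S_\alpha)\leq\Ccb(S_\alpha)
 \leq\sqrt{4-8\alpha/\pi},
 \qquad 0<\alpha\leq\pi/4.
\end{equation}
The two sides agree only at $\alpha=\pi/4$, where they give the value
$\sqrt2$ proposed in~\cite{Cr16}. Putinar and Tsikalas also showed that
no other choice of the auxiliary space in their method lowers the upper
bound. We determine the constant at every angle in this range.

\begin{theorem}\label{thm:main}
For $0<\alpha\leq\pi/4$,
\begin{equation}\label{eq:main}
 C(S_\alpha)=\Ccb(S_\alpha)=2^{1-2\alpha/\pi}.
\end{equation}
\end{theorem}

Thus the logarithm of the constant is an affine function of the angle.
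The reason is a statement about powers. By a theorem of
Kato~\cite{Kato}, the inclusion $W(A)\subset S_\alpha$ implies
$W(A^{\beta/\alpha})\subseteq\overline{S_\beta}$ for $\beta\leq\alpha$.
For $\beta>\alpha$ one has to change the inner product, and we find the
exact cost of doing so. Write $\cond R=\norm R\norm{R^{-1}}$.

\begin{theorem}\label{thm:powers}
Let $0<\alpha\leq\beta\leq\pi/4$, and let $A$ be a matrix with
$W(A)\subset S_\alpha$. There is an invertible matrix $R$ such that
\[
 W(RA^{\beta/\alpha}R^{-1})\subseteq\overline{S_\beta},
 \qquad
 \cond R\leq2^{2(\beta-\alpha)/\pi}.
\]
For each pair $(\alpha,\beta)$, no smaller constant works for all $A$.
\end{theorem}

The case $\beta=\pi/4$, followed by the known bound for the right angle,
gives the upper bound in Theorem~\ref{thm:main}.

To prove Theorem~\ref{thm:powers}, we increase the exponent continuously
and correct the inner product along the way. Write
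$A=e^{i\alpha}P+e^{-i\alpha}Q$ with $P,Q\geq0$. By duality, the size of
the correction is governed by a trace inequality for $\log A$
(Theorem~\ref{thm:trace}). We embed $A$ in the pencil
$A_y=e^yP+e^{-y}Q$ and solve the difference equation
\begin{equation}\label{eq:difference-intro}
 \Phi(x-i/2)=A_{y(x)}\Phi(x+i/2),
\end{equation}
where $y(x)$ moves from a value $y_-$ at $-\infty$ to a value $y_+$ at
$+\infty$. For constant $y$, the solution is $A_y^{ix}$. A sum rule
for~\eqref{eq:difference-intro} extends the trace in question from the
diagonal $y_-=y_+$ to a holomorphic function of both variables. Its
imaginary part has a sharp bound whenever one variable is real. The
maximum principle then carries this bound from the imaginary parts
$(0,2\alpha)$ and $(2\alpha,0)$ to $(\alpha,\alpha)$. The pencil must
stay accretive at the angle $2\alpha$, and this is the source of the
restriction $\alpha\leq\pi/4$.

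Theorem~\ref{thm:main} passes to unbounded operators and to lenses
(Corollary~\ref{cor:operators}). It also determines the constant of the
hyperbolic region
\begin{equation}\label{eq:hyperbola}
 \Omega_\alpha=\Bigl\{x+iy:x>0,\
 \frac{x^2}{\cos^2\alpha}-\frac{y^2}{\sin^2\alpha}>1\Bigr\},
\end{equation}
for which upper bounds were given in~\cite{BC07}. Indeed, a Joukowski
representation shows that $\Omega_\alpha$ and $S_\alpha$ have the same
constants (Theorem~\ref{thm:hyperbola}). On both domains, for
$\alpha\leq\pi/4$ and $t\in\C$, we obtain
\[
 \sup_{A,f}\norm{f(A)+tI}=\cosh\kappa+\sqrt{\sinh^2\kappa+\abs t^2},
 \qquad
 \kappa=\Bigl(1-\frac{2\alpha}\pi\Bigr)\log2.
\]

The range of angles in Theorem~\ref{thm:main} cannot be enlarged: for
$\pi/4<\alpha<\pi/2$, the Jordan block already
exceeds~\eqref{eq:main}. We do not determine the constant for these
angles. We prove that $\Ccb(S_\alpha)\leq e^{\pi/2-\alpha}$ and that this
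bound is exact to first order at the half-plane
(Theorem~\ref{thm:wide}).

In Section~\ref{sec:pre} we fix notation and solve the difference
equation. Section~\ref{sec:main} contains the trace inequality, the
extremal matrices and the proofs of Theorems~\ref{thm:main}
and~\ref{thm:powers}. Lenses, hyperbolas and shifted norms are treated in
Section~\ref{sec:consequences}, and wider sectors in
Section~\ref{sec:wide}. The two facts that we need
from~\eqref{eq:pt}, the lower bound and the right-angle case, are
reproved in the form in which they are used.

\section{Sectorial matrices and a difference equation}\label{sec:pre}

Inner products are linear in the first variable. For a matrix $T$, we
write $\Real T=(T+T^*)/2$ and $\Imag T=(T-T^*)/(2i)$, and $\norm T_1$ is
the trace norm. We call $T$ accretive if $\Real T\geq0$. Powers and
logarithms are principal. The probability density
\[
 \omega(x)=\frac\pi2\sech^2(\pi x)
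\]
occurs in both the upper and the lower bound, through its moment
\begin{equation}\label{eq:moment}
 \int_\R\abs x\,\omega(x)\,dx
 =\int_0^\infty(1-\tanh\pi x)\,dx=\frac{\log2}\pi.
\end{equation}

\subsection{Sectorial matrices and their pencils}\label{ssec:pencil}

Let $\cA_\alpha$ be the class of square matrices $A$ with
$W(A)\subseteq\overline{S_\alpha}$ and $\sigma(A)\subset S_\alpha$. For
such $A$ and $\epsilon>0$, one has $W(A+\epsilon I)\subset S_\alpha$.
Hence the suprema defining $C(S_\alpha)$ and $\Ccb(S_\alpha)$ may be
taken over $\cA_\alpha$.

If $H>0$, the matrices $HA$ and $H^{1/2}AH^{-1/2}$ are congruent, so
their numerical ranges lie in the same sectors. Moreover,
\begin{equation}\label{eq:strict}
 \sigma(A)\subset S_\alpha
 \quad\Longrightarrow\quad
 W(H_0A)\subset S_\alpha\ \text{ for some }H_0>0,
\end{equation}
because $A$ is similar to triangular matrices with arbitrarily small
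off-diagonal entries.

For $\alpha<\pi/2$, every $A\in\cA_\alpha$ has the form
\begin{equation}\label{eq:PQ}
 A=e^{i\alpha}P+e^{-i\alpha}Q,
 \qquad
 P=\frac{\Imag(e^{i\alpha}A)}{\sin2\alpha}\geq0,
 \qquad
 Q=-\frac{\Imag(e^{-i\alpha}A)}{\sin2\alpha}\geq0.
\end{equation}
Here $P+Q>0$, since $A$ is invertible. In the rest of this section we
fix $n\times n$ matrices $P,Q\geq0$ with $P+Q>0$, and we put
\[
 A_y=e^yP+e^{-y}Q,
 \qquad
 y\in\Pi=\{y\in\C:\abs{\Imag y}<\pi/2\}.
\]
For $v\neq0$,
\begin{equation}\label{eq:accretive}
 \abs{\arg\inner{A_yv}{v}}\leq\abs{\Imag y},
 \qquad
 \Real A_y\geq e^{-\abs{\Real y}}\cos(\Imag y)\,(P+Q).
\end{equation}
We also use the standard bounds
\begin{equation}\label{eq:log}
 \norm{\Imag\log A_y}\leq\abs{\Imag y},
 \qquad
 \norm{A_y^{ix}}\leq e^{\abs{\Imag y}\abs x}\quad(x\in\R).
\end{equation}
For the first, put $\theta=\abs{\Imag y}$ and $T=e^{\pm i\theta}A_y$.
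Then $\pm\Imag T\geq0$, and the formula
$\log T=\int_0^\infty((1+s)^{-1}I-(T+sI)^{-1})\,ds$ gives
$\pm\Imag\log T\geq0$. Since $\log T=\log A_y\pm i\theta I$, the first
bound follows, and it implies the second.

\subsection{The difference equation}\label{ssec:difference}

Let $\Sigma=\{\abs{\Imag z}<1/2\}$. The Hardy space $H^2(\Sigma)$
consists of the holomorphic functions $F:\Sigma\to\C^n$ whose $L^2$
norms on horizontal lines are bounded. By the Paley--Wiener theorem,
these are the functions $F(z)=\int e^{i\xi z}\widehat F(\xi)\,d\xi$ with
$e^{\abs\xi/2}\widehat F\in L^2$. They have $L^2$ boundary values
$F_\pm(x)=F(x\pm i/2)$. We use the norm
$\norm F=\norm{F_+}_{L^2}+\norm{F_-}_{L^2}$, which dominates the $L^2$
norm on every horizontal line.

The next lemma is a version of the classical solvability of
Riemann--Hilbert problems with accretive symbol; compare~\cite{GK}.

\begin{lemma}\label{lem:solve}
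Let $G$ be a bounded measurable $n\times n$ matrix function on $\R$ with
$\Real G\geq cI$, where $c>0$. Then $T_GF=F_-+GF_+$ defines an
isomorphism of $H^2(\Sigma)$ onto $L^2(\R;\C^n)$, and
\[
 \norm{T_G^{-1}}\leq1+\frac{1+\norm G_\infty}c.
\]
\end{lemma}

\begin{proof}
Since $\widehat{F_\pm}=e^{\mp\xi/2}\widehat F$, the operator $T_I$ is an
isomorphism and $\inner{F_-}{F_+}_{L^2}\geq0$. Put $h=T_GF$. Then
\[
 c\norm{F_+}_{L^2}^2\leq\Real\inner{h}{F_+}_{L^2},
 \qquad
 \norm{F_-}_{L^2}\leq\norm h_{L^2}+\norm G_\infty\norm{F_+}_{L^2}.
\]
This gives the stated bound for $\norm F/\norm h_{L^2}$. The same
argument bounds the operators $T_{(1-s)I+sG}$ from below, uniformly for
$0\leq s\leq1$. By the method of continuity, they are all surjective.
\end{proof}

Let $\mathcal X$ be the space of functions
\[
 \varphi(z)=v+\sinh(\pi z)F(z),
 \qquad v\in\C^n,\quad F\in H^2(\Sigma).
\]
The only zero of $\sinh\pi z$ in $\overline\Sigma$ is $0$, and
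$\abs{\cosh^2(\pi z/2)}$ is comparable to $e^{\pi\abs{\Real z}}$ there.
Hence $\varphi\in\mathcal X$ if and only if
$\varphi/\cosh^2(\pi z/2)\in H^2(\Sigma)$. In particular, $\mathcal X$
is invariant under real translations.

Since $\sinh\pi(x\pm i/2)=\pm i\cosh\pi x$, the equation
$\varphi_-=G\varphi_+$ is equivalent to
\[
 T_GF=i\sech(\pi x)(G-I)v.
\]
Thus, for $G$ as in Lemma~\ref{lem:solve}, it has exactly one solution in
$\mathcal X$ with a prescribed value at $0$. We denote by $\Phi_G$ the
matrix function with columns in $\mathcal X$ such that
\begin{equation}\label{eq:difference}
 \Phi_G(x-i/2)=G(x)\Phi_G(x+i/2),
 \qquad
 \Phi_G(0)=I.
\end{equation}
The matrix $\Phi_G'(0)$ depends holomorphically on $G\in L^\infty$,
because $T_G^{-1}$ does. For the constant function $G=A_y$, the
bound~\eqref{eq:log} shows that
\begin{equation}\label{eq:constant}
 \Phi_G(z)=A_y^{iz},
 \qquad
 -i\Phi_G'(0)=\log A_y.
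\end{equation}

\subsection{A path between two logarithms}\label{ssec:path}

Fix $m\geq1$, and put $\chi(x)=(1+e^{-mx})^{-1}$. Then
$1-\chi(x)=\chi(-x)$ and $\chi(x)\leq e^x$ on $\R$. For
$y_-,y_+\in\Pi$ and $s\in\R$, define
\begin{equation}\label{eq:V}
 \begin{gathered}
 y(x)=y_-+(y_+-y_-)\chi(x),
 \qquad
 G(x)=A_{y(x)},\\
 \Phi_s=\Phi_{G(s+\cdot)},
 \qquad
 V(s)=-i\Phi_s'(0).
 \end{gathered}
\end{equation}
Lemma~\ref{lem:solve} applies to $G$ by~\eqref{eq:accretive}. The
function $V$ joins $\log A_{y_-}$ to $\log A_{y_+}$, and it satisfies a
local form of~\eqref{eq:log}. The density $\omega$ plays a similar role
in the trace inequalities of Sutter et al.~\cite{SBT}.

\begin{proposition}\label{prop:V}
The function $V$ has the following properties.

\noindent{\rm (i)} For each $s$, the matrix $V(s)$ is holomorphic in
$(y_-,y_+)\in\Pi^2$. For each $\theta<\pi/2$ there is
$k=k(P,Q,\theta)$ such that
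\[
 \norm{V(s)-\log A_{y_\pm}}\leq ke^{k\rho}e^{\mp s},
 \qquad s\in\R,
\]
whenever both $y_-$ and $y_+$ lie in
$\{\abs{\Imag y}\leq\theta,\ \abs{\Real y}\leq\rho\}$.

\noindent{\rm (ii)} The function $V$ extends holomorphically to a
neighborhood of $\overline\Sigma$. It tends to $\log A_{y_\pm}$ as
$\Real z\to\pm\infty$, uniformly in $\overline\Sigma$, and
\begin{equation}\label{eq:gauge}
 V(x-i/2)=G(x)V(x+i/2)G(x)^{-1}-iG'(x)G(x)^{-1}.
\end{equation}

\noindent{\rm (iii)} For $s\in\R$,
\[
 \norm{\Imag V(s)}\leq\int_\R\omega(x)\abs{\Imag y(s+x)}\,dx.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate at infinity.} The function $G$ depends
holomorphically on $(y_-,y_+)$ as an element of $L^\infty$, and so does
$V(s)$. Put $A=A_{y_+}$, and write
\[
 \Phi_s(z)-A^{iz}=\sinh(\pi z)F_s(z),
\]
where $F_s$ has columns in $H^2(\Sigma)$. Equation~\eqref{eq:difference}
becomes
\[
 T_{G(s+\cdot)}F_s=i\sech(\pi x)\bigl(G(s+x)-A\bigr)A^{ix-1/2}.
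\]
In this step, $\lesssim$ denotes an inequality up to a factor of the
form $ke^{k\rho}$. By~\eqref{eq:accretive} and Lemma~\ref{lem:solve},
$\|T_{G(s+\cdot)}^{-1}\|\lesssim1$. Also $\norm{A^{-1/2}}\lesssim1$,
because $\Real A\geq cI$ implies $\norm{A^{-1/2}}\leq c^{-1/2}$.
By~\eqref{eq:log} and the bound for $\chi$,
\[
 \norm{A^{ix-1/2}}\lesssim e^{\pi\abs x/2},
 \qquad
 \norm{G(s+x)-A}\lesssim e^{-s}e^{\abs x}.
\]
Since $1+\pi/2<\pi$, we conclude that $\norm{F_s}\lesssim e^{-s}$. Now
$V(s)-\log A=-i\pi F_s(0)$. This proves part~{\rm (i)} for $y_+$, and the
argument for $y_-$ is the same.

\smallskip
\noindent\emph{Step 2: continuation across the boundary.} From now on
$y_\pm$ are fixed. Choose $0<\delta<1/2$ so small that $y(z)$ is
holomorphic for $\abs{\Imag z}<\delta$ and takes values in a compact
subset of $\Pi$ there. On this strip, $G$ and $G^{-1}$ are bounded, and
$G(z)\to A_{y_\pm}$ uniformly as $\Real z\to\pm\infty$. Set
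\begin{align*}
 \Phi_s(z-i/2)&=G(s+z)\Phi_s(z+i/2),&&-\delta<\Imag z<0,\\
 \Phi_s(z+i/2)&=G(s+z)^{-1}\Phi_s(z-i/2),&&0<\Imag z<\delta.
\end{align*}
By~\eqref{eq:difference}, the boundary values from the two sides of each
line $\Imag z=\pm1/2$ agree in $L^2_{\mathrm{loc}}$. Morera's theorem
shows that $\Phi_s$ is now holomorphic on
$\{\abs{\Imag z}<1/2+\delta\}$. By Step~1 and these formulas,
\begin{equation}\label{eq:limit}
 \Phi_s(z)\longrightarrow A_{y_\pm}^{iz},
 \qquad s\to\pm\infty,
\end{equation}
in $L^2$ of area measure on compact subsets of this larger strip. The
convergence is therefore locally uniform.

\smallskip
\noindent\emph{Step 3: invertibility.} Write $\Phi=\Phi_0$. Suppose that
$\Phi(z_0)v=0$ with $z_0\in\overline\Sigma\setminus\{0\}$, and put
\[
 \varphi(z)=\frac{\sinh\pi z}{\sinh\pi(z-z_0)}\,\Phi(z)v.
\]
In $\overline\Sigma$, the denominator vanishes only at $z_0$ and, if
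$z_0\in\partial\Sigma$, at $\overline{z_0}$. In the latter case
$\Phi(\overline{z_0})v=0$ by~\eqref{eq:difference}. Hence $\varphi$ is
holomorphic near $\overline\Sigma$. The scalar factor is bounded at
infinity and has period $i$. Thus $\varphi\in\mathcal X$,
$\varphi_-=G\varphi_+$ and $\varphi(0)=0$. Uniqueness gives $\varphi=0$,
and so $v=0$.

Consequently, $\Phi$ is invertible on $\overline\Sigma$, and uniqueness
also gives $\Phi_s(z)=\Phi(s+z)\Phi(s)^{-1}$. Therefore
$V=-i\Phi'\Phi^{-1}$, which is the required extension, and
\begin{equation}\label{eq:ode}
 \Phi_s'(z)=iV(s+z)\Phi_s(z).
\end{equation}
The limits in part~{\rm (ii)} follow from~\eqref{eq:limit}
and~\eqref{eq:ode}. Differentiating~\eqref{eq:difference}
gives~\eqref{eq:gauge}.

\smallskip
\noindent\emph{Step 4: the imaginary part.} Fix $s\in\R$ and a unit
vector $v$. The function
\[
 u(z)=\inner{\Phi_s(z)v}{\Phi_s(\overline z)v}
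\]
is holomorphic near $\overline\Sigma$ and positive on $\R$, with
\[
 u(0)=1,
 \qquad
 u'(0)=-2\inner{\Imag V(s)v}{v}.
\]
By~\eqref{eq:difference} and~\eqref{eq:accretive}, its boundary values
are nonzero and satisfy
\begin{equation}\label{eq:arg}
 \abs{\arg u(x\pm i/2)}\leq\abs{\Imag y(s+x)}<\pi/2.
\end{equation}
By part~{\rm (ii)} and~\eqref{eq:log}, there is $\theta'<\pi/2$ such
that $\norm{\Imag V(z)}\leq\theta'$ for $z\in\overline\Sigma$ with
$\abs{\Real z}$ large. Integrating~\eqref{eq:ode} along horizontal lines
gives $u(z)=O(e^{2\theta'\abs{\Real z}})$. As $2\theta'<\pi$ and $\Sigma$
has width one, the Phragm\'en--Lindel\"of principle yields $\Real u>0$
on $\overline\Sigma$.

Thus $\arg u$ is a bounded harmonic function that vanishes on $\R$. By
the Cauchy--Riemann equations, its vertical derivative at $0$ is $u'(0)$.
The Poisson formula for the strip $0<\Imag z<1/2$ gives
\[
 u'(0)=\int_\R\pi\sech^2(\pi x)\arg u(x+i/2)\,dx.
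\]
Together with~\eqref{eq:arg}, this proves part~{\rm (iii)}.
\end{proof}

\section{The sharp sector constant}\label{sec:main}

\subsection{The trace inequality}\label{ssec:trace}

The numerical range of the matrix~\eqref{eq:PQ} touches the sides of the
sector at the vectors of $\ker Q$ and $\ker P$. The dual variables of our
problem are positive matrices supported on these kernels.

\begin{definition}\label{def:contact}
A \emph{contact system} consists of matrices $P,Q,Z_+,Z_-\geq0$ with
$P+Q>0$ and $QZ_+=PZ_-=0$. We associate with it
\[
 N=Z_+P-Z_-Q,
 \qquad
 M=i(N-N^*),
 \qquad
 \nu=\tr(Z_+P+Z_-Q),
\]
and the holomorphic function
\[
 \Theta(y)=\tr(N\log A_y)-\nu y,
 \qquad y\in\Pi.
\]
\end{definition}

The matrix $M$ is Hermitian and $\nu\geq0$. Direct multiplication gives
\begin{equation}\label{eq:intertwine}
 A_yN=N^*A_y,
 \qquad
 A_y^{-1}N^*=e^{-y}Z_+-e^yZ_-.
\end{equation}
By the first identity, $\tr(N\log A_y)=\tr(N^*\log A_y)$. Hence
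\begin{equation}\label{eq:theta}
 \tr(M\log A_y)=0,
 \qquad
 \Imag\Theta(y)=\tr(\Real N\,\Imag\log A_y)-\nu\Imag y.
\end{equation}
In view of~\eqref{eq:log}, the function $\Imag\Theta$ is bounded on
$\Pi$ and vanishes on $\R$.

\begin{lemma}[Sum rule]\label{lem:sum}
For every contact system and all $y_\pm\in\Pi$, the function $V$
of~\eqref{eq:V} satisfies
\[
 \int_\R\tr(MV(x))\,dx=\Theta(y_+)-\Theta(y_-).
\]
\end{lemma}

\begin{proof}
The integral converges absolutely by~\eqref{eq:theta} and
Proposition~\ref{prop:V}{\rm(i)}. Since $G'=y'(e^yP-e^{-y}Q)$, the
identities~\eqref{eq:intertwine} give
\[
 G^{-1}N^*G=N,
 \qquad
 \tr(G^{-1}N^*G')=\nu y'.
\]
Multiplying~\eqref{eq:gauge} by $N^*$ and taking traces, we obtain
\begin{equation}\label{eq:jump}
 \tr\bigl(NV(x+i/2)\bigr)-\tr\bigl(N^*V(x-i/2)\bigr)=i\nu y'(x).
\end{equation}
Put
\[
 p(x)=\int_0^{1/2}\tr\bigl(NV(x+i\eta)\bigr)\,d\eta
 +\int_{-1/2}^0\tr\bigl(N^*V(x+i\eta)\bigr)\,d\eta-\nu y(x).
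\]
As $V$ is holomorphic, $\partial_xV=-i\partial_\eta V$.
Thus~\eqref{eq:jump} gives
\[
 p'(x)=-i\Bigl(i\nu y'(x)-\tr\bigl((N-N^*)V(x)\bigr)\Bigr)-\nu y'(x)
 =\tr(MV(x)).
\]
Finally, $p(x)\to\Theta(y_\pm)$ as $x\to\pm\infty$, by
Proposition~\ref{prop:V}{\rm(ii)}.
\end{proof}

\begin{theorem}\label{thm:trace}
For every contact system and $0<\alpha\leq\pi/4$,
\[
 \abs{\Imag\Theta(i\alpha)}\leq\frac{\alpha\log2}\pi\,\norm M_1.
\]
\end{theorem}

\begin{proof}
By continuity, we may assume that $\alpha<\pi/4$. In~\eqref{eq:V}, take
\[
 y_-=i\alpha-w,
 \qquad
 y_+=i\alpha+w,
 \qquad
 \abs{\Imag w}<\pi/2-\alpha.
\]
This range of $w$ contains the closed strip $\abs{\Imag w}\leq\alpha$.
By Lemma~\ref{lem:sum}, the two expressions
\begin{equation}\label{eq:Psi}
 \Psi(w)=\Theta(y_-)+\int_{-\infty}^0\tr(MV(x))\,dx
 =\Theta(y_+)-\int_0^\infty\tr(MV(x))\,dx
\end{equation}
agree. By Proposition~\ref{prop:V}{\rm(i)} and~\eqref{eq:theta}, they
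define a holomorphic function of $w$. At $w=0$ the function $V$ is the
constant $\log A_{i\alpha}$, by~\eqref{eq:constant}, so that
$\Psi(0)=\Theta(i\alpha)$.

Let $\abs{\Imag w}\leq\alpha$. Parts~{\rm (i)} and~{\rm (iii)} of
Proposition~\ref{prop:V} give
\[
 \abs{\Imag\tr(MV(x))}
 \leq\norm M_1\min\bigl\{2\alpha,\ ke^{k\abs w}e^{-\abs x}\bigr\}.
\]
Since $\Imag\Theta$ is bounded, it follows that
$\Imag\Psi(w)=O(1+\abs w)$ on this strip.

On the line $\Imag w=\alpha$, the parameter $y_-$ is real and
$\Imag y(x)=2\alpha\chi(x)$. The first expression in~\eqref{eq:Psi} and
Proposition~\ref{prop:V}{\rm(iii)} yield
\begin{equation}\label{eq:edge}
 \abs{\Imag\Psi(w)}\leq2\alpha c_m\norm M_1,
 \qquad
 c_m=\int_{-\infty}^0\int_\R\omega(x)\chi(s+x)\,dx\,ds.
\end{equation}
On the line $\Imag w=-\alpha$, the parameter $y_+$ is real and
$\Imag y(x)=2\alpha\chi(-x)$. Since $\omega$ is even, the second
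expression gives the same bound. By the Phragm\'en--Lindel\"of
principle,~\eqref{eq:edge} holds at $w=0$.

Neither $\Theta$ nor $M$ depends on $m$. As $m\to\infty$, the function
$\chi$ tends almost everywhere to the indicator of $(0,\infty)$, and
$\chi(x)\leq e^x$. Dominated convergence and~\eqref{eq:moment} give
\[
 c_m\longrightarrow\int_0^\infty x\,\omega(x)\,dx=\frac{\log2}{2\pi}.
 \qedhere
\]
\end{proof}

\subsection{Opening the sector}\label{ssec:opening}

We state the duality argument with a general constant $\lambda>0$, since
it will be used again in Section~\ref{sec:wide}. Call an angle
$\theta\in(0,\pi/2)$ \emph{$\lambda$-admissible} if
\begin{equation}\label{eq:admissible}
 \Imag\Theta(i\theta)\leq\frac{\lambda\theta}2\norm M_1
\end{equation}
for every contact system. By Theorem~\ref{thm:trace}, every
$\theta\leq\pi/4$ is $\lambda$-admissible for $\lambda=(2/\pi)\log2$.

\begin{lemma}\label{lem:step}
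Let $\theta$ be $\lambda$-admissible, let $\mu>\lambda$, and let
$A\in\cA_\theta$. There is a Hermitian matrix $E$ with
$\norm E\leq\mu\theta$ such that
\[
 W(e^{\epsilon E}A^{1+\epsilon})\subset S_{(1+\epsilon)\theta}
\]
for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
Write $A=e^{i\theta}P+e^{-i\theta}Q$ as in~\eqref{eq:PQ}, and put
$T_\epsilon=e^{\epsilon E}A^{1+\epsilon}$. We need the two matrices
\begin{align*}
 \Imag(e^{i(1+\epsilon)\theta}T_\epsilon)
 &=\sin(2\theta)P+\epsilon P_E+O(\epsilon^2),\\
 -\Imag(e^{-i(1+\epsilon)\theta}T_\epsilon)
 &=\sin(2\theta)Q+\epsilon Q_E+O(\epsilon^2)
\end{align*}
to be positive definite, where
\[
 P_E=\Imag\bigl(e^{i\theta}(E+\log A+i\theta I)A\bigr),
 \qquad
 Q_E=-\Imag\bigl(e^{-i\theta}(E+\log A-i\theta I)A\bigr).
\]
By the Schur complement criterion, it suffices that the compressions of
$P_E$ to $\ker P$ and of $Q_E$ to $\ker Q$ be positive definite. If both
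kernels are trivial, take $E=0$.

Otherwise, let $\mathcal Z$ be the nonempty compact convex set of pairs
$Z_\pm\geq0$ with $QZ_+=PZ_-=0$ and $\tr(Z_++Z_-)=1$. We look for $E$
such that
\[
 \ell(E,Z)=\tr(Q_EZ_+)+\tr(P_EZ_-)
\]
is positive on $\mathcal Z$. Since $e^{-i\theta}AZ_+=PZ_+$ and
$e^{i\theta}AZ_-=QZ_-$,
\[
 \ell(E,Z)=-\Imag\tr\bigl((E+\log A)N^*\bigr)+\theta\nu
 =-\frac12\tr(EM)-\Imag\Theta(i\theta).
\]
Therefore~\eqref{eq:admissible} gives
\[
 \max_{\norm E\leq\mu\theta}\ell(E,Z)
 \geq\frac{(\mu-\lambda)\theta}2\norm M_1.
\]

The matrix $M$ does not vanish on $\mathcal Z$. Indeed, choose $H_0>0$
with $W(H_0A)\subset S_\theta$, by~\eqref{eq:strict}. The same
computation gives
\[
 0<-\tr\bigl(\Imag(e^{-i\theta}H_0A)Z_+\bigr)
 +\tr\bigl(\Imag(e^{i\theta}H_0A)Z_-\bigr)=-\frac12\tr(H_0M).
\]
By compactness, $\min_Z\max_E\ell>0$. As $\ell$ is affine in each
variable, the minimax theorem provides a single $E$ with
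$\norm E\leq\mu\theta$ and $\min_Z\ell(E,Z)>0$.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $0<\alpha\leq\beta\leq\pi/2$, and suppose that every
$\theta\in[\alpha,\beta)$ is $\lambda$-admissible. For each
$A\in\cA_\alpha$ there is an invertible $R$ with
\[
 RA^{\beta/\alpha}R^{-1}\in\cA_\beta,
 \qquad
 \cond R\leq e^{\lambda(\beta-\alpha)}.
\]
\end{proposition}

\begin{proof}
Fix $\mu>\lambda$. Consider the set of $\theta\in[\alpha,\beta]$ for
which some Hermitian $H$ satisfies
\begin{equation}\label{eq:metric}
 e^{-\mu(\theta-\alpha)}I\leq H\leq e^{\mu(\theta-\alpha)}I,
 \qquad
 W(HA^{\theta/\alpha})\subseteq\overline{S_\theta}.
\end{equation}
This set is compact and contains $\alpha$. Let $\theta$ be its largest
element, with corresponding $H$, and suppose that $\theta<\beta$. Apply
Lemma~\ref{lem:step} to
$T=H^{1/2}A^{\theta/\alpha}H^{-1/2}\in\cA_\theta$, and put
$H_\epsilon=H^{1/2}e^{\epsilon E}H^{1/2}$. Then
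\[
 e^{-\mu\epsilon\theta}H\leq H_\epsilon\leq e^{\mu\epsilon\theta}H,
 \qquad
 H_\epsilon A^{(1+\epsilon)\theta/\alpha}
 =H^{1/2}e^{\epsilon E}T^{1+\epsilon}H^{1/2}.
\]
Hence~\eqref{eq:metric} holds at the angle $(1+\epsilon)\theta$ for
small $\epsilon>0$, a contradiction.

Thus~\eqref{eq:metric} can be satisfied at $\theta=\beta$ for every
$\mu>\lambda$. By compactness, it can be satisfied for $\mu=\lambda$ as
well. Take $R=H^{1/2}$.
\end{proof}

\subsection{The right angle}\label{ssec:right}

By Paulsen's similarity theorem~\cite[Chapter~9]{Paulsen}, the next
statement is equivalent to the upper bound of Putinar and Tsikalas
in~\eqref{eq:pt} at $\alpha=\pi/4$. The proof below combines their
accretive map~\cite{PT} with the optimal inner product used
in~\cite{OAI2}.

\begin{proposition}\label{prop:right}
If $A\in\cA_{\pi/4}$, there is an invertible $R$ with
$\cond R\leq\sqrt2$ such that $RA^2R^{-1}$ is accretive.
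\end{proposition}

\begin{proof}
Put $B=A^2$, so that $\sigma(B)\subset S_{\pi/2}$. On the space of
matrices with the Hilbert--Schmidt inner product, define
\[
 \cG(U)=\int_0^\infty Ae^{-sB}U(Ae^{-sB})^*\,ds.
\]
This map preserves positivity, and
\begin{equation}\label{eq:lyapunov}
 \cG(BU+UB^*)=AUA^*,
 \qquad
 \cG^*(B^*U+UB)=A^*UA.
\end{equation}
In particular, $\cG^{-1}(U)=AU(A^*)^{-1}+A^{-1}UA^*$. The class
$\cA_{\pi/4}$ is closed under adjoints and inverses. For
$A_1,A_2\in\cA_{\pi/4}$, the decomposition~\eqref{eq:PQ} expresses
$\tr(U^*A_1UA_2)$ as a combination of $1$, $i$ and $-i$ with nonnegative
coefficients. Thus $\cG^{-1}$ is accretive, and so is $\cG$.

Now minimize $\tau$ subject to $I\leq H\leq\tau I$ and $HB+B^*H\geq0$.
This semidefinite program is strictly feasible by~\eqref{eq:strict}, and
its minimum is attained. At a minimizer there are therefore Lagrange
multipliers $X,Y,Z\geq0$ with
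\[
 \tr X=1,
 \qquad
 X-Y=BZ+ZB^*,
\]
and
\[
 HX=\tau X,
 \qquad
 HY=Y,
 \qquad
 (HB+B^*H)Z=0.
\]
Multiplying the formula for $X-Y$ by $H$ on both sides gives
\[
 Y-\tau^2X=B^*(HZH)+(HZH)B.
\]
By~\eqref{eq:lyapunov}, $\cG(X-Y)\geq0$ and $\cG^*(Y-\tau^2X)\geq0$.
With $g(U,U')=\tr(U\cG(U'))$, it follows that
\[
 g(Y,Y)\leq g(Y,X),
 \qquad
 \tau^2g(X,X)\leq g(Y,X).
\]
Since $\cG$ is accretive and $g(X,Y)\geq0$,
\[
 0\leq g(\tau X-Y,\tau X-Y)\leq(2-\tau)g(Y,X).
\]

If $g(X,X)$ were zero, then $X^{1/2}Ae^{-sB}X^{1/2}$ would vanish for
all $s>0$. The identity $I=\int_0^\infty Ae^{-sB}(\pi s)^{-1/2}\,ds$
would then give $X=0$. Hence $g(Y,X)>0$ and $\tau\leq2$. Take
$R=H^{1/2}$.
\end{proof}

\subsection{The extremal matrices}\label{ssec:model}

The lower bound in~\eqref{eq:main} is that of~\cite{PT}. We realize it by
matrices $f(A)$ whose squares tend to zero, a property needed in
Subsection~\ref{ssec:shift}.

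\begin{lemma}\label{lem:model}
Let $0<\alpha<\pi/2$. There are $A_j\in\cA_\alpha$ and
$f_j\in H^\infty(S_\alpha)$ with $\norm{f_j}_\infty\leq1$ such that
\[
 \liminf_{j\to\infty}\norm{f_j(A_j)}\geq2^{1-2\alpha/\pi},
 \qquad
 f_j(A_j)^2=\epsilon_j^2I,
 \qquad
 \epsilon_j\to0.
\]
\end{lemma}

\begin{proof}
For $L>0$, let $\Delta(x)$ be the distance from $x$ to $2L\Z$, and put
\[
 h(z)=2\alpha\int_\R\omega(z-x)\Delta(x)\,dx,
 \qquad z\in\Sigma.
\]
This function is holomorphic, $2L$-periodic and real on $\R$.
Integration by parts gives
\[
 \Imag h(z)=\alpha\int_\R\Imag\tanh\pi(z-x)\,\Delta'(x)\,dx.
\]
The function $x\mapsto\Imag\tanh\pi(z-x)$ has constant sign and integral
$2\Imag z$. Therefore $\abs{\Imag h}<\alpha$ on $\Sigma$.

Give the $2L$-periodic trigonometric polynomials of degree at most $d$
the inner product $\int_0^{2L}u\overline ve^h\,dx$. Let $A$ multiply
$e^{i\xi x}$ by $e^\xi$, so that $(A^ru)(x)=u(x-ir)$. For $0<r<1$, a
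shift of the contour gives
\[
 \inner{A^ru}{u}=\int_0^{2L}\abs{u(x-ir/2)}^2e^{h(x+ir/2)}\,dx
 \in\overline{S_\alpha}.
\]
Letting $r\uparrow1$, we see that $A\in\cA_\alpha$.

The function $f(z)=\cos(L\log z)/\cosh(\alpha L)$ is bounded by one on
$S_\alpha$, and
\[
 (f(A)u)(x)=\frac{u(x+L)}{\cosh\alpha L},
 \qquad
 f(A)^2=\sech^2(\alpha L)\,I.
\]
As $d\to\infty$, the norm of the translation by $L$ tends to its norm on
the whole weighted $L^2$ space, which is at least $e^{(h(L)-h(0))/2}$.
Since $\Delta(x+L)=L-\Delta(x)$, one has $h(L)=2\alpha L-h(0)$. Moreover,
$h(0)\leq(2\alpha/\pi)\log2$ by~\eqref{eq:moment}. Hence
\[
 \lim_{d\to\infty}\norm{f(A)}
 \geq\frac{e^{\alpha L}}{\cosh\alpha L}\,2^{-2\alpha/\pi}.
\]
It remains to let $L\to\infty$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:powers}]
Theorem~\ref{thm:trace} and Proposition~\ref{prop:flow}, with
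$\lambda=(2/\pi)\log2$, give the similarity in
Theorem~\ref{thm:powers} for every $A\in\cA_\alpha$.

Take $\beta=\pi/4$ and then apply Proposition~\ref{prop:right}. We obtain
$R$ such that
\begin{equation}\label{eq:similarity}
 B=RA^{\pi/(2\alpha)}R^{-1}\in\cA_{\pi/2},
 \qquad
 \cond R\leq\sqrt2\cdot2^{1/2-2\alpha/\pi}=2^{1-2\alpha/\pi}.
\end{equation}
Let $F$ be a bounded matrix-valued holomorphic function on $S_\alpha$,
and put $\widetilde F(z)=F(z^{2\alpha/\pi})$. Then
$F(RAR^{-1})=\widetilde F(B)$. The matrix-valued von Neumann inequality
for the half-plane gives $\|\widetilde F(B)\|\leq\norm F_\infty$. Thus
$\Ccb(S_\alpha)\leq2^{1-2\alpha/\pi}$, while
$C(S_\alpha)\geq2^{1-2\alpha/\pi}$ by Lemma~\ref{lem:model}. This proves
Theorem~\ref{thm:main}.

Finally, suppose that Theorem~\ref{thm:powers} holds with a constant $c$.
The same change of variable gives $C(S_\alpha)\leq c\,C(S_\beta)$, and
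so $c\geq2^{2(\beta-\alpha)/\pi}$.
\end{proof}

\section{Lenses, hyperbolas and shifted norms}\label{sec:consequences}

\subsection{Operators and lenses}\label{ssec:operators}

The passage from matrices to operators and from sectors to lenses is
standard; see~\cite{BC06,PT}.

\begin{corollary}\label{cor:operators}
Let $0<\alpha\leq\pi/4$. The inequality
\[
 \norm{F(A)}\leq2^{1-2\alpha/\pi}\sup_{z\in\Omega}\norm{F(z)}
\]
holds for bounded matrix-valued holomorphic $F$ on $\Omega$ in each of
the following cases. In each case the constant is optimal, already for
scalar functions.

\noindent{\rm (i)} $\Omega=S_\alpha$, and $A$ is a bounded operator with
$W(A)\subseteq\overline{S_\alpha}$ and $\sigma(A)\subset S_\alpha$.

\noindent{\rm (ii)} $\Omega=S_\alpha$, the function $F$ is rational, and
$A$ is a closed, densely defined operator with
$W(A)\cup\sigma(A)\subseteq\overline{S_\alpha}$.

\noindent{\rm (iii)} $\Omega=D_1\cap D_2\subset\C$ has vertex angle
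$2\alpha$, where $D_1,D_2$ are open disks of the Riemann sphere with
crossing boundaries. The operator $A$ is bounded,
$\sigma(A)\subset\Omega$, and both $\overline{D_1}$ and
$\overline{D_2}$ are spectral sets for $A$.
\end{corollary}

\begin{proof}
For part~{\rm (i)}, replacing $A$ by $A+\epsilon I$, we may assume that
$\overline{W(A)}\subset S_\alpha$. Let $\eta>0$. Runge's theorem, the
Cauchy formula and the numerical-range resolvent estimate give a matrix
polynomial $p$ such that $\norm{F(T)-p(T)}\leq\eta$ whenever
$W(T)\subseteq W(A)$. Given a unit vector $x=(x_1,\dots,x_d)$, let $T$
be the compression of $A$ to the span of the vectors $A^jx_l$ with
$0\leq j\leq\deg p$. Then $p(T)x=p(A)x$, so that
$\norm{F(A)x}\leq\norm{F(T)}+2\eta$. Now apply Theorem~\ref{thm:main}
to $T$.

For part~{\rm (ii)}, the operators
$A_\epsilon=\epsilon I+A(I+\epsilon A)^{-1}$ are bounded, with numerical
range in $\epsilon+\overline{S_\alpha}$. Their resolvents converge
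strongly to that of $A$ outside $\overline{S_\alpha}$. By partial
fractions, $F(A_\epsilon)\to F(A)$ strongly, and part~{\rm (i)} applies.

For part~{\rm (iii)}, a M\"obius map $\phi$ carries $D_1$ and $D_2$ onto
the two half-planes whose intersection is $S_\alpha$. A closed half-plane
is a spectral set exactly when it contains the numerical range. Hence
$A\mapsto\phi(A)$ identifies cases~{\rm (iii)} and~{\rm (i)}.

Optimality follows from Theorem~\ref{thm:main}. In case~{\rm (ii)}, one
also uses that every function in the unit ball of $H^\infty(S_\alpha)$
is a locally uniform limit of rational functions in this ball. To see
this, map $S_\alpha$ onto a bounded convex lens, dilate the function and
apply Runge's theorem.
\end{proof}

\subsection{Hyperbolic regions}\label{ssec:hyperbola}

The Joukowski map $\psi(z)=(z+z^{-1})/2$ sends $S_\alpha$ onto the region
$\Omega_\alpha$ of~\eqref{eq:hyperbola}. The next lemma is a hyperbolic
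counterpart of the annular representation of Agler et al.~\cite{ALY},
which underlies the elliptic calculus of~\cite{Lahwate}.

\begin{lemma}\label{lem:joukowski}
Let $0<\alpha<\pi/2$, and let $T$ be an $n\times n$ matrix with
$W(T)\subset\Omega_\alpha$. There is an invertible $2n\times2n$ matrix
$A$ with $W(A)\subseteq\overline{S_\alpha}$ such that
$\psi(A)=T\oplus T'$ for some $T'$.
\end{lemma}

\begin{proof}
In the coordinates $z=e^{i\alpha}p+e^{-i\alpha}q$, one has
\begin{equation}\label{eq:pq}
 S_\alpha=\{p,q>0\},
 \qquad
 \Omega_\alpha=\{p,q>0,\ 4pq>1\}.
\end{equation}
Write $T=e^{i\alpha}P+e^{-i\alpha}Q$. By~\eqref{eq:pq},
$P-rI+r^2Q\geq0$ for all real $r$. The matrix Fej\'er--Riesz theorem on
the line~\cite[Chapter~6]{RR} factors this polynomial as
$(U_1-rU_2)^*(U_1-rU_2)$, with $n\times n$ matrices $U_1,U_2$. Thus
\[
 U_1^*U_1=P,
 \qquad
 U_2^*U_2=Q,
 \qquad
 U_1^*U_2+U_2^*U_1=I.
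\]
Put
\[
 U=\begin{pmatrix}U_1\\U_2\end{pmatrix},
 \quad
 J_1=\begin{pmatrix}0&I\\I&0\end{pmatrix},
 \quad
 J_2=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
 \quad
 D=\begin{pmatrix}e^{i\alpha}I&0\\0&e^{-i\alpha}I\end{pmatrix}.
\]
Then $U^*J_1U=I$. Since $J_1$ has signature $(n,n)$, the
$J_1$-orthogonal complement of the range of $U$ is negative definite and
has dimension $n$. Hence $U$ is the first block column of a square matrix
$X$ with $X^*J_1X=J_2$.

The matrix $A=X^*DX$ has numerical range in $\overline{S_\alpha}$, and
its upper left block is $T$. Since $X^{-1}=J_2X^*J_1$ and
$J_1D^{-1}J_1=D$, we get $A^{-1}=J_2AJ_2$. Therefore $\psi(A)$ is the
block diagonal part of $A$.
\end{proof}

\begin{theorem}\label{thm:hyperbola}
For $0<\alpha<\pi/2$, one has $C(\Omega_\alpha)=C(S_\alpha)$ and
$\Ccb(\Omega_\alpha)=\Ccb(S_\alpha)$. In particular,
\[
 C(\Omega_\alpha)=\Ccb(\Omega_\alpha)=2^{1-2\alpha/\pi},
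 \qquad 0<\alpha\leq\pi/4.
\]
\end{theorem}

\begin{proof}
Let $W(T)\subset\Omega_\alpha$, and let $F$ be holomorphic and bounded by
one on $\Omega_\alpha$. Take $A$ from Lemma~\ref{lem:joukowski}. For
$\epsilon>0$, the function $F_\epsilon(z)=F(\psi(z)+\epsilon)$ is
holomorphic near $\overline{S_\alpha}\setminus\{0\}$, a set that contains
$\sigma(A)$, and it is bounded by one. The matrix $F(T+\epsilon I)$ is a
direct summand of
\[
 F_\epsilon(A)=\lim_{\eta\downarrow0}F_\epsilon(A+\eta I).
\]
Since $W(A+\eta I)\subset S_\alpha$, letting $\epsilon\downarrow0$
bounds the constants of $\Omega_\alpha$ by those of $S_\alpha$.

Conversely, let $W(A)\subset S_\alpha$. By~\eqref{eq:pq},
$W(rA)\subset\Omega_\alpha\subset S_\alpha$ for large $r$. For $F$ on
$S_\alpha$, the matrix $F(A)$ is the value of $z\mapsto F(z/r)$ at $rA$.
\end{proof}

\subsection{Shifted norms and the numerical radius}\label{ssec:shift}

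The similarity~\eqref{eq:similarity} also determines all shifted norms.
The upper estimate uses the block matrix argument
of~\cite[Section~3]{Lahwate}. We write $w$ for the numerical radius.

\begin{corollary}\label{cor:shift}
Let $0<\alpha\leq\pi/4$, let $\Omega$ be $S_\alpha$ or $\Omega_\alpha$,
and put $\kappa=(1-2\alpha/\pi)\log2$. For every $t\in\C$,
\[
 \sup_{A,f}\norm{f(A)+tI}=\cosh\kappa+\sqrt{\sinh^2\kappa+\abs t^2},
 \qquad
 \sup_{A,f}w(f(A))=\cosh\kappa,
\]
where $A$ runs over the matrices with $W(A)\subset\Omega$ and $f$ over
the unit ball of $H^\infty(\Omega)$.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:hyperbola}, we may take
$\Omega=S_\alpha$. After rotating $f$, we may take $t\geq0$. Put
$K=e^\kappa$ and $b=\cosh\kappa+\sqrt{\sinh^2\kappa+t^2}$.

Let $F=f(A)$. By~\eqref{eq:similarity}, a suitable multiple $H$ of
$R^*R$ satisfies $K^{-1}I\leq H\leq KI$ and $F^*HF\leq H$. Hence
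\[
 \begin{pmatrix}0&F+tI\\F^*+tI&0\end{pmatrix}
 \leq\begin{pmatrix}H^{-1}&tI\\tI&H\end{pmatrix}\leq bI.
\]
The first inequality follows from the Schur complement criterion, and the
second from diagonalizing $H$. Thus $\norm{F+tI}\leq b$. Subtracting $t$
and letting $t\to\infty$ gives $\Real F\leq(\cosh\kappa)I$. Rotating $f$,
we get $w(F)\leq\cosh\kappa$.

For sharpness, let $F_j=f_j(A_j)$ be as in Lemma~\ref{lem:model}, so
that $\norm{F_j}\to K$. If $F_j$ attains its norm at $x_j$, then for
large $j$ the vectors $x_j,F_jx_j$ span a two-dimensional invariant
subspace. In orthonormal bases, a subsequence of the restrictions
converges to $KE$, where $E^2=0$ and $\norm E=1$. Composing $f_j$ with
$u\mapsto(a+u)/(1+au)$, where $0\leq a<1$, replaces this limit by
\[
 F_a=aI+K(1-a^2)E.
\]
The norm of $F_a+tI$ is the positive root of
$x^2-K(1-a^2)x-(a+t)^2$. Take $a=t/(Kb-1)$, which is less than one
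because $b\geq1+t$. Since $(b-K)(b-K^{-1})=t^2$, this root is $b$.
Finally, $w(F_a)=a+K(1-a^2)/2$ equals $\cosh\kappa$ at $a=1/K$.
\end{proof}

\begin{remark}
As $\alpha\downarrow0$, the bound $\cosh\kappa$ tends to $5/4$, Drury's
constant for the disk~\cite{Drury}. For matrix-valued functions, the
general relation between a norm bound $K$ and the numerical-radius bound
$(K+K^{-1})/2$ is due to Davidson et al.~\cite{DPW}.
\end{remark}

\section{Sectors wider than a right angle}\label{sec:wide}

For $\pi/4<\alpha<\pi/2$, Putinar and Tsikalas~\cite{PT} proved
$\Ccb(S_\alpha)\leq\sqrt2$. Near the half-plane, the bound
\[
 1-\frac\alpha\pi+\sqrt{2-\frac{4\alpha}\pi+\frac{\alpha^2}{\pi^2}}
\]
of Crouzeix~\cite{Cr25} is smaller. At $\alpha=\pi/2-\epsilon$, it equals
$1+4\epsilon/\pi+O(\epsilon^2)$. Proposition~\ref{prop:flow} gives the
exact coefficient of $\epsilon$.

\begin{lemma}\label{lem:wide}
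Every $\theta\in(0,\pi/2)$ is $1$-admissible.
\end{lemma}

\begin{proof}
Fix a contact system and $s\in\R$, and put
\[
 Y=e^sP-e^{-s}Q,
 \qquad
 Z=e^{-s}Z_++e^sZ_-.
\]
Then $A_{s+i\pi/2}=iY$, $N=ZY$ and $M=i(ZY-YZ)$. The polynomial
$\det(P-rQ)$ does not vanish at $r=-1$, so $Y$ is invertible for all but
finitely many $s$. For these $s$, the function $\Theta$ extends
continuously to $s+i\pi/2$, and~\eqref{eq:theta} gives
\[
 \Imag\Theta(s+i\pi/2)=\frac\pi2(\tr D-\nu),
 \qquad
 D=\abs Y^{1/2}Z\abs Y^{1/2}.
\]

Let $J=\operatorname{sign}Y$. The matrix $Z^{1/2}YZ^{1/2}$ is the
difference of two positive matrices whose traces add up to $\nu$, and it
has the same eigenvalues as $D^{1/2}JD^{1/2}$. Therefore
\[
 \nu\geq\|D^{1/2}JD^{1/2}\|_1\geq\tr(D^{1/2}JD^{1/2}J).
\]
The Powers--St{\o}rmer inequality~\cite{PS} states that
$\tr(D_1^{1/2}-D_2^{1/2})^2\leq\norm{D_1-D_2}_1$ for $D_1,D_2\geq0$.
Applied to $D$ and $JDJ$, it gives
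\[
 \tr D-\nu\leq\frac12\norm{D-JDJ}_1=2\norm{D_{12}}_1,
\]
where the blocks refer to the decomposition $Y=Y_1\oplus(-Y_2)$ with
$Y_1,Y_2>0$. By the arithmetic-geometric mean inequality of Bhatia and
Davis~\cite{BD},
\[
 2\norm{D_{12}}_1=2\|Y_1^{1/2}Z_{12}Y_2^{1/2}\|_1
 \leq\norm{Y_1Z_{12}+Z_{12}Y_2}_1
 =\norm{M_{12}}_1\leq\frac12\norm M_1.
\]

Thus the bounded harmonic function
$\Imag\Theta(y)-\frac12\norm M_1\Imag y$ is nonpositive on the boundary
of the strip $0<\Imag y<\pi/2$, with at most finitely many exceptional
points. The maximum principle gives~\eqref{eq:admissible} with
$\lambda=1$.
\end{proof}

\begin{theorem}\label{thm:wide}
For $\pi/4<\alpha<\pi/2$,
\[
 2^{1-2\alpha/\pi}<C(S_\alpha)\leq\Ccb(S_\alpha)\leq e^{\pi/2-\alpha}.
\]
As $\epsilon\downarrow0$, both $C(S_{\pi/2-\epsilon})$ and
$\Ccb(S_{\pi/2-\epsilon})$ equal $1+\epsilon+o(\epsilon)$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:wide},
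Proposition~\ref{prop:flow} with $\beta=\pi/2$, and von Neumann's
inequality.

The lower bounds come from $2\times2$ matrices, whose constant was
determined in~\cite{Cr04}. Put $\gamma=\pi/(2\alpha)$. For
$0<\phi<\alpha$, let
\[
 A=\begin{pmatrix}e^{i\phi}&2b\\0&e^{-i\phi}\end{pmatrix},
 \qquad
 b=\sqrt{\sin^2\alpha-\sin^2\phi},
 \qquad
 f(z)=\frac{z^\gamma-1}{z^\gamma+1}.
\]
The set $W(A)$ is the elliptical disk with center $\cos\phi$, horizontal
semi-axis $b$ and vertical semi-axis $\sin\alpha$. It is tangent to both
sides of the sector, so $A\in\cA_\alpha$. Since
$f(e^{\pm i\phi})=\pm i\tan(\gamma\phi/2)$, the matrix $f(A)$ is a
multiple of $A-(\cos\phi)I$, whose norm is $b+\sin\alpha$. Hence
\begin{equation}\label{eq:two}
 C(S_\alpha)\geq\frac{\tan(\gamma\phi/2)}{\sin\phi}
 \Bigl(\sin\alpha+\sqrt{\sin^2\alpha-\sin^2\phi}\Bigr).
\end{equation}

As $\phi\downarrow0$, the right-hand side tends to
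$\pi\sin\alpha/(2\alpha)$. The logarithm of this quantity is strictly
concave in $\alpha$, and it equals $(1-2\alpha/\pi)\log2$ at $\pi/4$ and
at $\pi/2$. This proves the strict inequality.

Finally, fix $0<\phi<\pi/2$ and let $\alpha=\pi/2-\epsilon$. The
right-hand side of~\eqref{eq:two} is
\[
 1+\frac{2\phi}{\pi\sin\phi}\,\epsilon+O(\epsilon^2),
\]
and the coefficient of $\epsilon$ tends to one as $\phi\uparrow\pi/2$.
\end{proof}

\begin{remark}
The supremum over $\phi$ in~\eqref{eq:two} equals $C(S_\alpha)$ at
$\alpha=\pi/4$, and agrees with it to first order at $\alpha=\pi/2$. We
do not know whether equality holds at the angles in between.
\end{remark}

\end{document}
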